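\documentclass[oneside,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\lxr}{\longrightarrow}
\newcommand{\A}{\mathscr A}
\newcommand{\C}{\mathscr C}
\newcommand{\M}{\mathscr M}
\newcommand{\R}{\mathcal R}
\newcommand{\T}{\mathcal T}
\newcommand{\X}{\mathcal X}
\newcommand{\sE}{\mathsf E}
\newcommand{\sH}{\mathsf H}
\newcommand{\sL}{\mathsf L}
\newcommand{\sP}{\mathsf P}
\newcommand{\smod}{\mathsf{mod}\text{-}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Ker}{\mathsf{Ker}}
\DeclareMathOperator{\Coker}{\mathsf{Coker}}
\DeclareMathOperator{\Image}{\mathsf{Im}}

\begin{document}

\title[Rigid Subcategories, Cones and Fractions]{Rigid Subcategories, Cones and Fractions:\\ A Short Proof of the Abelian Localization Theorem}
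\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\X$ be a contravariantly finite rigid subcategory of a triangulated category $\T$. A theorem of Beligiannis, extending work of Buan and Marsh, states that the regular maps of $\T/\X^{\bot}$ admit a calculus of left and right fractions, and that inverting them yields the category $\smod\X$ of coherent functors. We give a short proof of this theorem, including the exactness properties of the localization functor and the existence of its fully faithful left adjoint. One lemma about the cone of a map out of $\X$, applied three times, shows that $\T/\X^{\bot}$ sits in $\smod\X$ as a ring sits in its classical ring of quotients. The proof uses neither the octahedral axiom, nor the Keller--Reiten equivalence, nor any theorem of localization theory.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1} \tableofcontents

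\section{Introduction}

The factor of a triangulated category by a cluster tilting subcategory is a category of modules. This was discovered by Buan, Marsh and Reiten \cite{BMR} for cluster categories, and was established in increasing generality by Keller and Reiten \cite{KR}, Koenig and Zhu \cite{KZ}, and Iyama and Yoshino \cite{IY}.

For an object $T$ which is only rigid, the corresponding factor category need not be abelian. Buan and Marsh \cite{BM1,BM2} found that the modules over the endomorphism algebra of $T$ can still be recovered by a Gabriel--Zisman localization. They worked with Hom-finite categories over a field, and assumed Serre duality in order to obtain a calculus of fractions. Beligiannis \cite{B} removed these hypotheses. To state his result, call a full additive subcategory $\X$ of a triangulated category $\T$ \emph{rigid} if $\T(\X,\X[1])=0$, write $\X^{\bot}$ for the subcategory of objects $A$ with $\T(\X,A)=0$, and call a map \emph{regular} if it is both monic and epic. The purpose of this paper is to give a simpler proof of the following, which is Theorem A of \cite{B} in its full form \cite[Theorem 4.6]{B}; see Theorem \ref{thm:main} below.

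\medskip

{\bf Theorem A} (Beligiannis){\bf .} {\em Suppose that $\X\subseteq\T$ is rigid and contravariantly finite. The regular maps of $\T/\X^{\bot}$ form a class $\R$ with a calculus of left and right fractions, the localization at $\R$ exists, and
\[
(\T/\X^{\bot})[\R^{-1}] \ \xrightarrow{\ \approx\ } \ \smod\X .
\]
The localization functor is faithful, it preserves kernels and cokernels, and it has a fully faithful left adjoint.}

\medskip

The proof of Buan and Marsh \cite{BM2} shows first that the factor category is integral, then applies Rump's localization theorem \cite{Rump}, and finally determines the projective objects of the localization. This approach was extended to twin cotorsion pairs by Nakaoka \cite{Nak}, Shah \cite{Shah}, and Hassoun and Shah \cite{HS}; in our situation it needs $\X^{\bot}$ to be contravariantly finite as well. Palu \cite{Palu} explained the localization through a weak form of model structure, and Ogawa \cite{O1,O2} placed it within more general localization theories.

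The most direct proof of the whole of Theorem A known to us is that of \cite{B}. It constructs cokernels in $\T/\X^{\bot}$ by homotopy push-outs, and uses an octahedron to show that $(\X\star\X[1])/\X^{\bot}$ is coreflective in $\T/\X^{\bot}$, where $\X\star\X[1]$ is the category of extensions of $\X[1]$ by $\X$. A theorem of Keller and Reiten identifies this subcategory with $\smod\X$. Results of Gabriel and Zisman \cite{GZ} then provide the localization and the right fractions, and the left fractions follow after checking that the coreflection preserves cokernels.

Our proof needs none of these steps. We start from a morphism $\varphi\colon\sH(A)\lxr\sH(B)$, where $\sH(A)=\T(-,A)|_{\X}$, and write it explicitly as a fraction on either side:
\begin{equation}\label{eq:fractions}
\varphi \ = \ \sH(s)^{-1}\,\sH(f) \ = \ \sH(g)\,\sH(t)^{-1}.
\end{equation}
The only tool is that the quotient of $\sH(B)$ by a finitely generated subfunctor is realized by a cone in $\T$ (Lemma \ref{lem:cone}). We apply this to three quotient maps:
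\[
\sH(A)\lxr 0, \qquad\quad \sH(X)\lxr F \ \ (X\in\X), \qquad\quad (\varphi,1)\colon \sH(A\oplus B)\lxr\sH(B).
\]
The first gives faithfulness. The second gives the left adjoint and the right fraction. The third gives the left fraction. Once \eqref{eq:fractions} is known, the remaining assertions follow by clearing denominators (Lemma \ref{lem:order}). The first two applications are known arguments, and clearing denominators is classical. What we contribute is the third application, together with the observation that \eqref{eq:fractions} can be proved first and the theorem read off from it. Detailed attributions are in Remarks \ref{rem:credit1} and \ref{rem:credit2}.

The last subsection, which is not needed for Theorem A, derives the supplements to it in \cite{B} on when $\T/\X^{\bot}$ is integral or abelian. Theorems B--F of \cite{B} are not treated here.

Throughout, morphisms are composed from right to left, contrary to the convention of \cite{B}. We do not assume that $\T$ is skeletally small or that its idempotents split.

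\section{Coherent Functors, Cones and Rigidity}

We fix a triangulated category $\T$ and a full additive subcategory $\X$. The factor category $\T/\X^{\bot}$ has the objects of $\T$, and its morphisms are the classes $\underline f$ of maps $f$ of $\T$ modulo those which factor through an object of $\X^{\bot}$.

\subsection{Coherent functors}\label{sub:coherent}
Kernels, images and cokernels of morphisms between additive functors $\X^{\mathsf{op}}\lxr\mathfrak{Ab}$ are formed objectwise. For $A\in\T$ put $\sH(A)=\T(-,A)|_{\X}$. We use Yoneda's lemma and the long exact sequences of a triangle, in the following form.
\begin{enumerate}
\item[$\mathsf{(Y)}$] If $X\in\X$ and $B\in\T$, each morphism $\sH(X)\lxr\sH(B)$ equals $\sH(u)$ for a unique $u\colon X\lxr B$.
\item[$\mathsf{(T)}$] The functor $\sH$ sends a triangle $A\xrightarrow{u}B\xrightarrow{c}C\to A[1]$ to a long exact sequence, and a map $g\colon B\lxr D$ with $gu=0$ factors through $c$.
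\end{enumerate}

A functor $F$ is \emph{finitely generated} if there is a surjection $\sH(X)\lxr F$ with $X\in\X$. It is \emph{coherent} if there is such a surjection with finitely generated kernel. The coherent functors form the category $\smod\X$. Its Hom-classes are sets, since a surjection $\sH(X)\lxr F$ embeds $\Hom(F,F')$ in $F'(X)$.

A \emph{right $\X$-approximation} of $A$ is a map $p\colon X\lxr A$ with $X\in\X$ and $\sH(p)$ surjective. The subcategory $\X$ is \emph{contravariantly finite} if every object has one; by $\mathsf{(Y)}$, this means that every $\sH(A)$ is finitely generated. In that case every $\sH(A)$ is coherent, because a triangle $K\to X\xrightarrow{p}A\to K[1]$ exhibits $\Ker\sH(p)$ as a quotient of $\sH(K)$.

We also recall why $\smod\X$ is then abelian. The coherent functors over any additive category with weak kernels form an abelian category \cite{Freyd}, and a weak kernel in $\X$ is obtained by taking a right $\X$-approximation of a weak kernel in $\T$.

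\subsection{Rigidity}
Rigidity of $\X$ says that $\sH(X[1])=0$ for all $X\in\X$. It enters the proof of Theorem A only through the next lemma.

\begin{lem}\label{lem:cone}
Let $\X$ be rigid, and let $\pi\colon\sH(B)\lxr F$ be a surjection with finitely generated kernel. There are a map $c\colon B\lxr C$ in $\T$ and an isomorphism $\theta\colon\sH(C)\lxr F$ with $\theta\,\sH(c)=\pi$, which have the following property.
\begin{enumerate}
\item[$(*)$] If $\varphi\colon F\lxr\sH(D)$ and $g\colon B\lxr D$ satisfy $\varphi\pi=\sH(g)$, then there is a map $h\colon C\lxr D$ with $g=hc$ and $\sH(h)=\varphi\theta$.
\end{enumerate}
\end{lem}

\begin{proof}
By the hypothesis and $\mathsf{(Y)}$, there is a map $u\colon X\lxr B$ with $X\in\X$ and $\Image\sH(u)=\Ker\pi$. Complete it to a triangle
\[
X \xrightarrow{\ u\ } B \xrightarrow{\ c\ } C \lxr X[1].
\]
Since $\sH(X[1])=0$, the morphism $\sH(c)$ is a cokernel of $\sH(u)$. So is $\pi$, and this gives $\theta$. In the situation of $(*)$ we have $\sH(gu)=\varphi\pi\sH(u)=0$. Hence $gu=0$ by $\mathsf{(Y)}$, and $g=hc$ for some $h$ by $\mathsf{(T)}$. Then $\sH(h)\sH(c)=\varphi\pi=\varphi\theta\,\sH(c)$, and we cancel the surjection $\sH(c)$.
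\end{proof}

\begin{prop}\label{prop:three}
Let $\X$ be rigid and contravariantly finite.
\begin{enumerate}
\item[(i)] A map $g$ of $\T$ satisfies $\sH(g)=0$ if and only if it factors through an object of $\X^{\bot}$.
\item[(ii)] For each $F\in\smod\X$ there are an object $\sL F\in\T$ and an isomorphism $\theta_F\colon\sH(\sL F)\lxr F$ such that, for all $B\in\T$, every morphism $\sH(\sL F)\lxr\sH(B)$ has the form $\sH(h)$.
\item[(iii)] Every morphism $\varphi\colon\sH(A)\lxr\sH(B)$ can be written as
\[
\varphi=\sH(s)^{-1}\sH(f)=\sH(g)\sH(t)^{-1},
\]
where $f,g,s,t$ are maps of $\T$ and $\sH(s)$, $\sH(t)$ are invertible.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $g\colon A\lxr B$ satisfy $\sH(g)=0$. Apply Lemma \ref{lem:cone} to $\sH(A)\lxr 0$, whose kernel $\sH(A)$ is finitely generated. Then $\sH(C)=0$, that is $C\in\X^{\bot}$, and $g$ factors through $C$ by $(*)$. The converse is clear.

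(ii) Apply Lemma \ref{lem:cone} to a surjection $\pi\colon\sH(X)\lxr F$ with $X\in\X$ and finitely generated kernel, and put $\sL F=C$ and $\theta_F=\theta$. Any morphism $\sH(C)\lxr\sH(B)$ equals $\varphi\theta$ for some $\varphi\colon F\lxr\sH(B)$. By $\mathsf{(Y)}$ the morphism $\varphi\pi$ has the form $\sH(g)$, so $\varphi\theta$ has the form $\sH(h)$ by $(*)$.

(iii) Apply Lemma \ref{lem:cone} to the surjection
\[
(\varphi,1)\colon\ \sH(A\oplus B)=\sH(A)\oplus\sH(B)\lxr\sH(B).
\]
Its kernel is the graph of $-\varphi$, which is isomorphic to $\sH(A)$ and so is finitely generated. Write $c=(f,s)\colon A\oplus B\lxr C$. The equation $\theta\,\sH(c)=(\varphi,1)$ reads
\[
\theta\,\sH(f)=\varphi \qquad\text{and}\qquad \theta\,\sH(s)=1 .
\]
Thus $\sH(s)=\theta^{-1}$ is invertible and $\varphi=\sH(s)^{-1}\sH(f)$.

For the other expression take $F=\sH(A)$ in (ii). It provides $t\colon\sL F\lxr A$ and $g\colon\sL F\lxr B$ with $\sH(t)=\theta_F$ and $\sH(g)=\varphi\theta_F$. Hence $\varphi=\sH(g)\sH(t)^{-1}$.
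\end{proof}

\begin{rem}\label{rem:credit1}
The cone of a map out of $\X$ is the device by which Buan and Marsh construct cokernels in the factor category \cite[Lemma 3.4]{BM2}; see also \cite[Lemma 4.2]{B}. Lemma \ref{lem:cone} differs in that it starts from a subfunctor of $\sH(B)$. This lets us apply it to the graph of a morphism which does not come from $\T$. Part (i) of Proposition \ref{prop:three} appears, with essentially this proof, in \cite[Lemma 2.3]{BM1} and \cite[Lemma 4.1]{B}. Part (ii) is the lifting argument which underlies \cite[Section 5.1]{KR} and \cite[Proposition 6.2]{IY}. The map $t$ in (iii) takes the place of the approximation constructed with an octahedron in \cite[Section 3]{BM1} and \cite[Section 4.1]{B}.
\end{rem}

\section{Fractions and the Abelian Localization}

In this section we deduce Theorem A from Proposition \ref{prop:three}. The deduction makes no further use of triangles.

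\subsection{Orders in abelian categories}
We recall two definitions from \cite{GZ}. Let $\R$ be a class of maps in a category $\C$. A \emph{localization} of $\C$ at $\R$ is a functor $\C\lxr\C[\R^{-1}]$ which inverts the maps in $\R$, and through which every functor inverting them factors uniquely. The class $\R$ admits a \emph{calculus of right fractions} if the following hold.
\begin{enumerate}
\item[$\mathsf{(F1)}$] Identities lie in $\R$, and so do composites of maps in $\R$.
\item[$\mathsf{(F2)}$] If $sf=sf'$ with $s\in\R$, then $ft=f't$ for some $t\in\R$.
\item[$\mathsf{(F3)}$] If $f$ and $s\in\R$ have the same target, then $ft=sg$ for some $g$ and some $t\in\R$.
\end{enumerate}
The dual conditions define a \emph{calculus of left fractions}. We borrow the next term from ring theory.

\begin{defn}
Let $\A$ be an abelian category, and let $\C$ be an additive subcategory, not necessarily full, containing all objects of $\A$. We call $\C$ an \emph{order} in $\A$ if every morphism of $\A$ can be written both as $s^{-1}f$ and as $gt^{-1}$, where $f,g,s,t$ lie in $\C$ and $s,t$ are invertible in $\A$.
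\end{defn}

The definition is self-dual, so each left-right pair of statements below needs only one proof.

\begin{lem}\label{lem:order}
Let $\C$ be an order in $\A$, and let $\R$ be the class of regular maps of $\C$.
\begin{enumerate}
\item[(i)] The inclusion $\C\lxr\A$ preserves and reflects monics and epics, and it preserves all kernels and cokernels which exist in $\C$. A map of $\C$ lies in $\R$ if and only if it is invertible in $\A$.
\item[(ii)] $\R$ admits a calculus of left and right fractions.
\item[(iii)] The inclusion $\C\lxr\A$ is a localization of $\C$ at $\R$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $a$ be a map of $\C$, and let $\varphi=s^{-1}f$ be a morphism of $\A$ with $\varphi a=0$. Then $fa=0$. If $a$ is epic in $\C$, we get $f=0$ and so $\varphi=0$. Thus epics of $\C$ are epic in $\A$. If $a$ has a cokernel $c$ in $\C$, then $f$, and hence $\varphi$, factors through $c$. The factorization is unique, because $c$ is epic in $\C$ and therefore in $\A$. Thus $c$ is a cokernel of $a$ in $\A$. Monics and kernels are dual. Any inclusion reflects monics and epics, and the last assertion follows since the regular maps of an abelian category are its isomorphisms.

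(ii) $\mathsf{(F1)}$ is clear, and $\mathsf{(F2)}$ holds with $t=1$ since $s$ is monic. For $\mathsf{(F3)}$, write the morphism $s^{-1}f$ of $\A$ as $gt^{-1}$. Then $ft=sg$, and $t\in\R$ by (i). Left fractions are dual.

(iii) The inclusion inverts $\R$ by (i). Let $G\colon\C\lxr\M$ be a functor which inverts $\R$. Whenever $\varphi=s^{-1}f=gt^{-1}$ with $s,t\in\R$, we have $ft=sg$ in $\C$, and therefore
\begin{equation}\label{eq:G}
G(s)^{-1}G(f)=G(g)G(t)^{-1}.
\end{equation}
The left side does not involve $(g,t)$ and the right side does not involve $(s,f)$. So the common value depends only on $\varphi$; call it $G^{*}(\varphi)$. Then $G^{*}$ extends $G$, and any functor extending $G$ must equal $G^{*}$. It remains to see that $G^{*}$ respects composition. Given composable $\varphi=gt^{-1}$ and $\psi=hr^{-1}$, write $r^{-1}g=kq^{-1}$ with $k$ in $\C$ and $q\in\R$. Then $\psi\varphi=(hk)(tq)^{-1}$, and \eqref{eq:G} gives
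\begin{align*}
G^{*}(\psi\varphi)&=G(h)\,G(k)G(q)^{-1}\,G(t)^{-1}\\
&=G(h)\,G(r)^{-1}G(g)\,G(t)^{-1}=G^{*}(\psi)\,G^{*}(\varphi). \qedhere
\end{align*}
\end{proof}

If $\M$ and $G$ are additive, then so is $G^{*}$, since direct sum diagrams of $\A$ can be chosen in $\C$. So the universal property also holds among additive functors.

\subsection{The localization theorem}
The following is Theorem A of the Introduction.

\begin{thm}\label{thm:main}
Suppose that $\X\subseteq\T$ is rigid and contravariantly finite, and let $\R$ be the class of regular maps of $\T/\X^{\bot}$.
\begin{enumerate}
\item[(i)] $\R$ consists of the maps $\underline f$ for which $\sH(f)$ is invertible, and it admits a calculus of left and right fractions.
\item[(ii)] The localization $\sP\colon\T/\X^{\bot}\lxr(\T/\X^{\bot})[\R^{-1}]$ exists, and $\sH$ induces an equivalence
\[
\sE\colon\ (\T/\X^{\bot})[\R^{-1}] \ \xrightarrow{\ \approx\ } \ \smod\X .
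\]
\item[(iii)] $\sP$ is additive and faithful, and it preserves kernels and cokernels.
\item[(iv)] $\sP$ has a fully faithful left adjoint.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\A$ be the category with the objects of $\T$ and with
\[
\A(A,B)=\Hom\big(\sH(A),\sH(B)\big).
\]
The functor $\sE\colon\A\lxr\smod\X$, $A\longmapsto\sH(A)$, is fully faithful by definition, and it is essentially surjective by Proposition \ref{prop:three}(ii). So $\sE$ is an equivalence and $\A$ is abelian.

By Proposition \ref{prop:three}(i), the rule $\sP(A)=A$, $\sP(\underline f)=\sH(f)$ defines a faithful additive functor $\sP\colon\T/\X^{\bot}\lxr\A$. By Proposition \ref{prop:three}(iii), it identifies $\T/\X^{\bot}$ with an order in $\A$. Lemma \ref{lem:order} now gives (i), (ii) and (iii), with $(\T/\X^{\bot})[\R^{-1}]=\A$.

For (iv), let $F\in\smod\X$ and consider the map, natural in $B$,
\[
(\T/\X^{\bot})(\sL F,B)\lxr\Hom\big(F,\sH(B)\big),\qquad \underline h\longmapsto\sH(h)\,\theta_F^{-1}.
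\]
It is injective by Proposition \ref{prop:three}(i) and surjective by Proposition \ref{prop:three}(ii). Hence $F\longmapsto\sL F$ extends to a left adjoint $\sL$ of $\sE\sP$, with unit $\theta_F^{-1}$. The unit is invertible, so $\sL$ is fully faithful. Since $\sE$ is an equivalence, $\sL\sE$ is a fully faithful left adjoint of $\sP$.
\end{proof}

Applying the theorem to $\T^{\mathsf{op}}$ gives the version for a covariantly finite rigid subcategory, in which the localization functor has a fully faithful right adjoint.

\begin{rem}\label{rem:credit2}
Lemma \ref{lem:order} is the many-object form of familiar facts about classical rings of quotients, which go back to Ore \cite{Ore}. For the localization of an integral category, the computations in its part (i) and the criterion $ft=sg$ for the equality of two fractions are given in \cite[Section 4]{BM2}, following \cite[p.~173]{Rump}. There the calculus of fractions is obtained beforehand from pull-backs and push-outs. Here it is a consequence of \eqref{eq:fractions}, so no kernel or cokernel in $\T/\X^{\bot}$ has to be constructed. The existence of the left adjoint was first proved in \cite{B}.
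\end{rem}

\subsection{Exactness properties of $\T/\X^{\bot}$}
An additive category with kernels and cokernels is \emph{integral} if epics are stable under pull-back and monics are stable under push-out. It is \emph{semiabelian} if the canonical map from the coimage to the image of any morphism is regular; see \cite{Rump}. We finish by recovering \cite[Proposition 4.12]{B} and part of \cite[Proposition 4.16]{B}. The hypotheses are those of Theorem \ref{thm:main}.

\begin{prop}
The category $\T/\X^{\bot}$ has cokernels. If $\X^{\bot}$ is contravariantly finite in $\T$, then $\T/\X^{\bot}$ also has kernels, and it is integral and semiabelian.
\end{prop}

\begin{proof}
Let $a\colon A\lxr B$ be a map of $\T$. Lemma \ref{lem:cone}, applied to $\sH(B)\lxr\Coker\sH(a)$, gives a map $c\colon B\lxr C$. Since $\sP$ is faithful, $\underline c$ is epic and $\underline c\,\underline a=0$. By $(*)$, any $\underline g$ with $\underline g\,\underline a=0$ factors through $\underline c$. So $\underline c$ is a cokernel of $\underline a$.

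Now let $y\colon Y\lxr B$ be a right $\X^{\bot}$-approximation, and form a triangle
\[
K\xrightarrow{\ \binom{k}{l}\ }A\oplus Y\xrightarrow{\ (a,\,-y)\ }B\lxr K[1].
\]
Then $ak=yl$, so $\underline a\,\underline k=0$. If $\underline a\,\underline g=0$, then $ag=ym$ for some $m$. So $\binom{g}{m}$ factors through $\binom{k}{l}$, and $g$ factors through $k$. Since $\X[1]\subseteq\X^{\bot}$, the morphism $\sH(y[-1])$ is surjective, and hence $\sH(B[-1])\lxr\sH(K)$ is zero. As $\sH(Y)=0$, it follows that $\sH(k)$ is injective. Thus $\underline k$ is monic, and it is a kernel of $\underline a$.

The additive functor $\sP$ preserves kernels and cokernels, hence pull-backs, push-outs, images and coimages. It also preserves and reflects monics and epics. So $\T/\X^{\bot}$ inherits the properties of being integral and semiabelian from the abelian category $\A$.
\end{proof}

\begin{cor}
The category $\T/\X^{\bot}$ is abelian if and only if $\sH\colon\T\lxr\smod\X$ is full.
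\end{cor}

\begin{proof}
If $\sH$ is full, then $\sP$ is an isomorphism onto the abelian category $\A$. If $\T/\X^{\bot}$ is abelian, its regular maps are invertible, so each fraction $\sH(s)^{-1}\sH(f)$ is induced by a map of $\T$.
\end{proof}

\end{document}
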